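\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\MVD}{\textsc{Metric Violation Distance}}
\newcommand{\VC}{\textsc{Vertex Cover}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\spl}{\mathrm{split}}
\newcommand{\jnt}{\mathrm{joint}}

\title{Fixing a Broken Metric Is Harder than Vertex Cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a dissimilarity for every pair of \(n\) points, \MVD{} asks for the fewest values that must be changed to obtain a metric. A constant-factor approximation was recently found by Fan. The best known lower bound is the factor \(2\) inherited from \VC{}, and this factor is the exact threshold for several closely related problems.

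We show that \(2\) is not the threshold for \MVD{}. There is a constant \(c>0\) such that a \((2+c)\)-approximation would allow the size of a minimum vertex cover to be estimated within a constant factor below \(2\). Under the Unique Games Conjecture, no such approximation therefore exists unless \(\mathrm P=\mathrm{NP}\). This holds on complete graphs with unit costs and bounded integer distances. The same construction shows, unconditionally, that the linear program which covers all violated cycles has integrality gap greater than \(2\).
\end{abstract}

\section{Introduction}

Measured distances often violate the triangle inequality, although most algorithms that use them depend on it. When the errors are confined to a few measurements, it is natural to correct those and leave the others alone. This is the \MVD{} problem \cite{GJ,FRV}: given lengths on the edges of a complete graph, change as few of them as possible to obtain a metric.

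Upper bounds for this problem have improved steadily. Fan, Raichel and Van Buskirk \cite{FRV} obtained the ratio \(\mathcal O(\OPT^{1/3})\), and Cohen-Addad, Fan, Lee and de Mesmay \cite{CFLM} obtained \(\mathcal O(\log n)\). Bandyapadhyay et al.\ \cite{BLL} used a linear kernel to reach \(\mathcal O(\log\OPT)\), and named constant-factor approximability as the main open problem. Fan \cite{Fan} then gave a \(6.174\)-approximation. His guarantee is relative to the \emph{cycle LP}, which fractionally covers every cycle that has one edge longer than all the others together. He also gave instances on which the integrality gap of this LP tends to \(2\).

To our knowledge, the lower bound has not moved since the reduction from \VC{} in \cite{FRV}, and there are good reasons to expect that it is tight. When all distances lie in \(\{1,2,3\}\), the problem is \textsc{Bad Triangle Transversal}, which has a \(2\)-approximation and is as hard as \VC{} \cite{AT}. The same is true of \textsc{Cluster Deletion} \cite{VGW,CX}, which is the repair of \(0/1\) distances by increases only. This suggests two questions.
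\begin{enumerate}[(Q1)]
\item Does \MVD{} have a \((2+\varepsilon)\)-approximation for every \(\varepsilon>0\)?
\item Is the integrality gap of the cycle LP equal to \(2\)?
\end{enumerate}
We answer both in the negative, the first under the hypothesis that already underlies the factor \(2\).

The difficulty is that the graph is complete. If pairs may be missing, long cycles make the problem as hard as \textsc{Multicut} \cite{FGRSV}. In a complete graph, each chord of a violated cycle lies on a shorter violated cycle, so a long cycle matters only after all its chords have been paid for. These chords cannot be made negligible: once \(h\) pairs meet all violated triangles, \(\mathcal O(h)\) further pairs meet all violated cycles \cite{Fan}. Their cost dilutes any gap obtained from long cycles.

\subsection{Our Results and Techniques}

Our main result answers (Q1). It applies even to algorithms that only estimate the optimum value.

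\begin{theorem}\label{thm:main}
There are constants \(c,\varepsilon>0\) and \(W_0\) with the following property. Suppose that the optimum of \MVD{}, on complete graphs with distances in \(\{1,\dots,W_0\}\), can be estimated within a factor \(2+c\) in polynomial time. Then the size of a minimum vertex cover can be estimated within a factor \(2-\varepsilon\) in polynomial time.
\end{theorem}

Khot and Regev \cite{KR} proved that the latter task is NP-hard for every \(\varepsilon>0\), assuming the Unique Games Conjecture. A recent preprint \cite{OAI} announces this hardness without the conjecture. Given that result, Theorem~\ref{thm:main} excludes a \((2+c)\)-approximation assuming only \(\mathrm P\ne\mathrm{NP}\). The proof of Theorem~\ref{thm:main} uses neither result. The constant \(c\) that it produces is very small.

Section~\ref{sec:comp} removes the dilution. Instead of making the chords cheap, we make them hard to choose, with a gap of their own that is arbitrarily close to \(2\). We consider \emph{modules}: instances with two designated sets of pairs \(L_0,L_1\), where a repair in \emph{state} \(\sigma\) changes all of \(L_\sigma\). We assign copies of a module to the vertices of a \VC{} instance and glue them together. A cover with about half of the vertices lets almost every copy use a single state. If all covers are nearly full, then nearly all designated pairs must be changed. It remains to find modules for which two repairs in the YES case, one in each state, together need fewer additional changes than one repair in the NO case.

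Sections~\ref{sec:sys} and~\ref{sec:mod} construct such modules. From hypergraph vertex cover we obtain bundles of paths that are almost free to cut in the YES case and expensive to cut in the NO case. A module contains two tasks. Each can be carried out either at a fixed price or by cutting bundles, and each state supplies the chords for the bundles of one task. In the YES case, the two repairs together therefore pay each price once. In the NO case, a single repair pays both. Finally, one of the prices is the optimum of a second \VC{} instance, and is slightly larger in the NO case. This difference takes the ratio above \(2\). Section~\ref{sec:lb} completes the proof.

Our second result answers (Q2). It is proved in Section~\ref{sec:gap}, by replacing the solutions of the YES case with fractional ones.

\begin{theorem}\label{thm:gap}
There is a constant \(c>0\) such that the cycle LP for \MVD{} on complete graphs has integrality gap at least \(2+c\).
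\end{theorem}

\section{Preliminaries}

An \emph{instance} is a finite set \(V\) with a positive integer \(\delta(uv)\) for every pair of distinct points. A set \(S\) of pairs is \emph{feasible} if some metric agrees with \(\delta\) outside \(S\). A cycle of the complete graph on \(V\) is \emph{bad} if one of its pairs, the \emph{heavy pair}, is longer than the rest of the cycle, the \emph{light path}. A set is feasible if and only if it meets every bad cycle \cite{FRV,FGRSV}. Thus we study the following problem.

\begin{center}
\fbox{\parbox{0.9\textwidth}{\MVD{}\\
\textbf{Input:} An instance \((V,\delta)\).\\
\textbf{Task:} Find a smallest set of pairs that meets every bad cycle.}}
\end{center}

The cycle LP minimizes \(\sum_e x_e\) over all \emph{fractional covers}, that is, all \(x\ge0\) with \(\sum_{e\in C}x_e\ge1\) for every bad cycle \(C\). We write \(\tau(H)\) for the size of a minimum vertex cover of a graph \(H\).

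As an intermediate step we use product costs, as in \cite{Fan}. A \emph{weighted instance} also has positive integer weights \(w(v)\). The pair \(uv\) costs \(w(uv)=w(u)w(v)\), and \(w(S)\) is the total cost of a set \(S\) of pairs.

\begin{lemma}\label{lem:weights}
Replace every point \(v\) of a weighted instance by \(w(v)\) twins at mutual distance \(1\), which inherit the other distances of \(v\). The resulting unweighted instance has the same optimum, and its LP value is no larger.
\end{lemma}

\begin{proof}
The heavy pair of a bad cycle in the new instance does not join two twins. Projecting the light path to \(V\) and removing closed subwalks gives a bad cycle of the old instance. Hence integral and fractional covers can be copied to the new instance at the same cost. Conversely, take a feasible set \(S\) of the new instance and select one twin of every point uniformly and independently. The pairs of \(S\) between selected twins form a feasible set of the old instance, of expected cost at most \(|S|\).
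\end{proof}

A \emph{lift} of \(K_{p,q}\) with fiber \(U\) is a bipartite graph with sides \([p]\times U\) and \([q]\times U\) in which the edges between \(\{i\}\times U\) and \(\{j\}\times U\) form a perfect matching, for all \(i,j\). The next lemma uses the standard construction of Margulis \cite{Mar}.

\begin{lemma}\label{lem:lift}
For fixed \(g\), a lift of \(K_{p,q}\) with girth greater than \(g\) can be built in time polynomial in \(pq\).
\end{lemma}

\begin{proof}
The matrices \(A=\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)\) and \(B=\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)\) freely generate a free group. So do the matrices \(A^tBA^{-t}\) for \(t\in[pq]\), which we label \(T_{ij}\). A nonempty reduced word of length at most \(g\) in the \(T_{ij}\) is a nonidentity matrix with polynomially bounded entries. All these words therefore remain different from the identity modulo a polynomially large integer \(\nu\). Let \(U=\mathrm{SL}_2(\mathbb Z/\nu)\), and join \((i,u)\) to \((j,uT_{ij})\). A cycle of length at most \(g\) would give such a word equal to the identity.
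\end{proof}

We use two known reductions from the satisfiability of a formula \(\varphi\). The first is the usual graph with one triangle per clause, applied to the gap version of \textsc{3-SAT} with bounded occurrences \cite{ALMSS,PY}.

\begin{proposition}\label{prop:pcp}
There are a constant \(\xi\in(0,1)\) and a polynomial-time map from \(\varphi\) to a graph \(F\) of bounded degree without isolated vertices, such that \(\tau(F)\le\frac23|V(F)|\) if \(\varphi\) is satisfiable, and \(\tau(F)\ge(\frac23+\xi)|V(F)|\) otherwise.
\end{proposition}

The second is due to Dinur, Guruswami, Khot and Regev \cite{DGKR}. For the degree bound, see \cite[Sec.~2]{GL}.

\begin{proposition}\label{prop:dgkr}
For every \(k\ge3\) and \(\eta>0\) there are \(\Delta\) and a polynomial-time map from \(\varphi\) to a \(k\)-uniform hypergraph \(P\) of maximum degree at most \(\Delta\) with the following properties. If \(\varphi\) is satisfiable, then \(P\) has a vertex cover of size at most \(\frac{1+\eta}{k-1}|V(P)|\). Otherwise, every set of more than \(\eta|V(P)|\) vertices contains a hyperedge.
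\end{proposition}

\section{Composition with Vertex Cover}\label{sec:comp}

\begin{definition}\label{def:module}
A \emph{\(W\)-bounded module} \(\mathcal M\) consists of a weighted instance \((V,\delta,w)\), a function \(d\) on its pairs, and disjoint sets of pairs \(L_0,L_1\). The functions \(\delta,w,d\) take values in \(\{1,\dots,W\}\), and
\begin{enumerate}[(i)]
\item \(d(uz)<d(uv)+d(vz)\) for all distinct \(u,v,z\);
\item \(d\le\delta\le d+2d_{\min}\), where \(d_{\min}\) is the least value of \(d\);
\item \(\delta=d\) on \(L:=L_0\cup L_1\).
\end{enumerate}
We associate two values with \(\mathcal M\):
\begin{align*}
\spl(\mathcal M)&=w(L)+\min\{w(X_0)+w(X_1): L_0\cup X_0\text{ and }L_1\cup X_1\text{ are feasible}\},\\
\jnt(\mathcal M)&=w(L)+\min\{w(X): L\cup X\text{ is feasible}\}.
\end{align*}
\end{definition}

The following lemma multiplies a gap between these two values by a gap for \VC{}.

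\begin{lemma}\label{lem:comp}
Fix \(W\). Given a \(W\)-bounded module \(\mathcal M\) and a graph \(H\) with a perfect matching, one can construct in polynomial time a positive integer \(\lambda\) and a weighted instance, with weights at most \(W\) and distances at most \(2W+1\), such that
\[
\lambda\,\tau(H)\,\jnt(\mathcal M)\ \le\ \OPT\ \le\ \lambda\,\tau(H)\,\spl(\mathcal M).
\]
\end{lemma}

\begin{proof}
Let \(V(H)=[n]\), and let \(\mu\) exchange the ends of every matching edge. Put \(H_0=H\), and let \(H_1\) be the image of \(H\) under \(\mu\).

Take a lift of \(K_{n,|V|}\) with fiber \(U\) and girth greater than \(4W+4\), and set \(\lambda=|U|\). The points of the new instance are \(V\times U\), where \((v,u)\) has weight \(w(v)\). Each node \((i,u)\) on the other side has exactly one neighbor over every \(v\in V\). We call this set of neighbors a \emph{copy of \(\mathcal M\) of color \(i\)}. There are \(\lambda\) copies of each color. Every point lies in one copy of each color, and two copies share at most one point.

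Give the pairs inside each copy their lengths \(d\), and let \(d^*\) be the resulting shortest-path metric, truncated at \(2W+1\). The distances \(\delta^*\) of the new instance are as follows.
\begin{itemize}
\item Inside each copy, \(\delta^*=\delta\).
\item Write each \(e\in L_\sigma\), once and for all, as \(e=vz\) with \(w(z)\le w(v)\). For a point \(\tilde z\) over \(z\), let \(v_i\) be the point over \(v\) in the copy of color \(i\) containing \(\tilde z\). For every such \(e,\tilde z\) and every \(ij\in E(H_\sigma)\), set \(\delta^*(v_iv_j)=2d(e)+1\). We call \(v_iv_j\) a \emph{link}, and \(v_i\tilde zv_j\) a \emph{link triangle}.
\item On all other pairs, \(\delta^*=d^*\).
\end{itemize}
By the girth, a link lies in no copy and arises from only one link triangle. Thus \(\delta^*\) is well defined, and \(\delta^*\ge d^*\). Link triangles are bad by (iii).

\begin{claim}\label{clm:glue}
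Every bad cycle lies in one copy or is a link triangle.
\end{claim}

\begin{proof}
Since \(d^*\) is a metric and \(\delta^*\ge d^*\), the heavy pair satisfies \(\delta^*>d^*\). It therefore lies in a copy or is a link. The light path has length at most \(2W\), so none of its pairs is affected by the truncation. Expand it into a walk, of no greater \(d\)-length, whose steps lie inside copies. This walk has at most \(2W\) steps.

Consider any walk with at most \(2W\) steps between distinct points \(x,y\) of a copy \(C\). Whenever it leaves \(C\), it returns at the point where it left, since otherwise the lift has a cycle of length at most \(4W+2\). Hence its length is at least \(d(xy)\), and at least \(d(xy)+2d_{\min}\) if it leaves \(C\). By (i), only the single step \(xy\) has length \(d(xy)\).

If the heavy pair lies in \(C\), then (ii) now shows that the whole cycle lies in \(C\). If it is a link \(v_iv_j\), then the walk visits \(\tilde z\), since otherwise the lift has a cycle of length at most \(4W+4\). The walk has length at most \(2d(e)\), so it is exactly \(v_i,\tilde z,v_j\).
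\end{proof}

For the upper bound, let \(X_0,X_1\) attain \(\spl(\mathcal M)\), and let \(I\) be a maximum independent set of \(H_0\). Then \(\mu(I)\) is independent in \(H_1\), and \(I\cap\mu(I)=\emptyset\). Select \(L_0\cup X_0\) in every copy whose color is outside \(I\), and \(L_1\cup X_1\) in every copy whose color is outside \(\mu(I)\). Every copy receives a feasible set, and every link triangle is met. By Claim~\ref{clm:glue} the selection is feasible, and it costs at most \(\lambda\tau(H)\spl(\mathcal M)\).

For the lower bound, let \(S\) be feasible. Fix \(e\in L_\sigma\) and \(\tilde z\), and consider the pairs of \(S\) in the corresponding link triangles. Each costs at least \(w(e)\), because \(w(v)\ge w(z)\). Choosing \(i\) for each such pair \(v_i\tilde z\), and one of \(i,j\) for each such link \(v_iv_j\), gives a vertex cover of \(H_\sigma\). These pairs therefore cost at least \(\tau(H)w(e)\). Different choices of \((e,\tilde z)\) involve different pairs, so links and copies of \(L\) contribute at least \(\lambda\tau(H)w(L)\). In each of the \(\lambda n\) copies, the pairs of \(S\) outside \(L\) cost at least \(\jnt(\mathcal M)-w(L)\). The bound follows from \(n\ge\tau(H)\).
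\end{proof}

\section{Blocking Systems}\label{sec:sys}

An \emph{\((R,k)\)-system} consists of variables and clauses. A clause is a list of \(R\) \emph{terms}, and a term is a list of \(k\) variables. A set of variables \emph{blocks} a clause if it meets every term of that clause. The \emph{girth} of the system is the girth of the bipartite multigraph with one edge for each occurrence of a variable in a clause. In particular, if the girth exceeds \(2\), the \(Rk\) variables of a clause are distinct.

We obtain hard systems by replacing vertices with clouds and sampling, as in \cite{GL}. It will be important that \(R\) and \(k\) do not depend on the required girth.

\begin{lemma}\label{lem:sys}
For every \(\beta\in(0,1)\) there are \(R,k\) such that, for every fixed \(g\), a formula \(\varphi\) can be mapped in polynomial time to an \((R,k)\)-system of girth greater than \(g\) with the following properties, where \(n\) is its number of clauses.
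\begin{enumerate}[(a)]
\item If \(\varphi\) is satisfiable, some set of at most \(\beta n\) variables blocks every clause.
\item If \(\varphi\) is unsatisfiable, every set \(Z\) of variables blocks at most \(2|Z|+\beta n\) clauses.
\item There are at most \(\beta kn\) variables.
\end{enumerate}
\end{lemma}

\begin{proof}
Let \(\eta=\beta/4\) and \(k=\lceil1/\eta\rceil+1\). Take \(k\) disjoint copies of the hypergraph of Proposition~\ref{prop:dgkr}, and partition the isolated vertices into new hyperedges of size \(k\). Call the result \(P\), and let \(p=|V(P)|\). Its degrees lie between \(1\) and \(\Delta\). If \(\varphi\) is satisfiable, it has a vertex cover of size at most \(3\eta p\). Otherwise, every set of more than \(\eta p\) vertices contains a hyperedge.

Choose an integer \(\rho\) with \((1-2^{-k})^{\rho\eta}\le2^{-k-2}\), and let \(R=\Delta\rho\). For each \(z\in V(P)\), form a \emph{base clause} whose \(R\) terms are the hyperedges containing \(z\), each listed at least \(\rho\) times. For a large constant \(N\), use the variables \(V(P)\times[N]\), and create \(N\) clauses from each base clause. In each of them, replace every occurrence of a vertex \(y\) by an independent uniform element of its \emph{cloud} \(\{y\}\times[N]\).

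Call \(z\) \emph{exceptional} if there are a hyperedge \(e\ni z\) and a set \(A\subseteq e\times[N]\), containing at least half of each of these \(k\) clouds, such that more than \(\eta N\) clauses of \(z\) have no term inside \(A\). For fixed \(e\) and \(A\), a clause has no such term with probability at most \((1-2^{-k})^\rho\). So \(z\) is exceptional with probability at most
\[
\Delta\cdot2^{kN}\cdot2^N\cdot(1-2^{-k})^{\rho\eta N}\le\Delta2^{-N}.
\]

A cycle of length \(2j\le g\) projects to a closed walk in the multigraph of the base clauses. That multigraph has bounded degree, so there are at most \(Cp\) such walks, with \(C\) independent of \(N\). Each walk has at most \(N^{2j}\) potential cycles above it, and each of those occurs with probability \(N^{-2j}\). For large enough \(N\), the quantity
\[
Y=\#\{\text{cycles of length at most }g\}+N\cdot\#\{\text{exceptional vertices}\}
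\]
therefore has expectation at most \(\eta pN\). It is a sum of \(\mathcal O(p)\) terms, each depending on a bounded number of random choices. The method of conditional expectations finds an outcome with \(Y\le\eta pN\) in polynomial time. Delete one clause from every cycle of length at most \(g\). This leaves \(n\ge(1-\eta)pN\) clauses, so \(3\eta pN\le\beta n\).

The clouds of a vertex cover prove (a), and \(pN/k\le\eta pN\) proves (c). For (b), call a vertex \emph{full} if \(Z\) contains more than half of its cloud. The full vertices have at most \(2|Z|\) clauses in total. Next consider the non-full vertices all of whose hyperedges contain a full vertex. This set contains no hyperedge, so it has at most \(\eta pN\) clauses. The exceptional vertices also have at most \(\eta pN\) clauses. Every remaining vertex lies in a hyperedge \(e\) of non-full vertices, and taking \(A=(e\times[N])\setminus Z\) shows that at most \(\eta N\) of its clauses are blocked. The total is at most \(2|Z|+3\eta pN\).
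\end{proof}

\section{Hard Modules}\label{sec:mod}

This section proves the following statement.

\begin{proposition}\label{prop:mod}
There are constants \(\gamma>0\) and \(W\), and a polynomial-time map from \(\varphi\) to a \(W\)-bounded module \(\mathcal M\) and a number \(\Theta>0\), such that \(\spl(\mathcal M)\le\Theta\) if \(\varphi\) is satisfiable, and \(\jnt(\mathcal M)\ge(1+\gamma)\Theta\) otherwise.
\end{proposition}

\paragraph*{Constants.}
Take \(\xi\) from Proposition~\ref{prop:pcp}; we may assume it is rational. Let \(\beta_0=\xi/40\), and let \(R_0,k_0\) be given by Lemma~\ref{lem:sys} for \(\beta_0\). Put
\[
m=2R_0k_0+1,\qquad b=\lceil40(m+1)/\xi\rceil,\qquad\beta_1=\xi/(40mb^2).
\]
Let \(R_1,k_1\) be given by Lemma~\ref{lem:sys} for \(\beta_1\). Finally, put
\[
D=4k_0+4k_1+6,\qquad J=D+1,\qquad K=J^2,\qquad g=2D+2.
\]
From \(\varphi\), construct the graph \(F\) of Proposition~\ref{prop:pcp}, and systems \(\Phi_0,\Phi_1\) of girth greater than \(g\) for \(\beta_0,\beta_1\). Their guarantees are preserved by taking disjoint copies. We may thus assume that the vertices of \(F\) and the clauses of each system are indexed by the same set \([n]\).

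\paragraph*{Blocks and hubs.}
Take a lift of \(K_{m+2,n}\) with fiber \(U\) and girth greater than \(g\). The \(m+2\) types on the first side stand for \(F\), for \(\Phi_0\), and for \(m\) separate versions of \(\Phi_1\). Each node on this side is a \emph{component}, a new copy of the object of its type. The \(M=n|U|\) nodes on the second side are \emph{blocks}. Block \((j,u)\) receives vertex or clause \(j\) from each adjacent component. So every block receives one vertex of a copy of \(F\), one \emph{main clause} from a copy of \(\Phi_0\), and \(m\) \emph{guard clauses} from copies of \(\Phi_1\). Every vertex or clause of a component goes to exactly one block.

We now build a graph \(\Gamma\), whose vertices will be the points of the module. It contains the following vertex-disjoint \emph{hubs}, all of whose edges have \emph{nominal length} \(1\).
\begin{itemize}
\item For every copy of \(F\), a star whose leaves are the vertices of that copy. Its center plays the role of the apex in the \VC{} reductions of \cite{FRV,BLL}.
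\item For every variable \(z\) of every component, a \emph{variable edge} \(z^-z^+\).
\end{itemize}
All other vertices and edges are \emph{private} to a block. The \emph{bundle} of a clause from \(x\) to \(y\) consists of one path
\[
x,\ z_1^-,\ z_1^+,\ z_2^-,\ z_2^+,\ \dots,\ z_k^-,\ z_k^+,\ y
\]
for each term \((z_1,\dots,z_k)\). Its edges other than the variable edges are private, and have nominal length \(3\) unless stated otherwise.

Consider a block. Let \(a\) be the leaf it received, let \(r\) be the center of that star, and let \(N(a)\) be the set of neighbors of \(a\) in its copy of \(F\). The block contributes the following.
\begin{enumerate}[(1)]
\item Two private vertices \(s,t\), and a private edge \(a's\) of nominal length \(4k_1+1\) for every \(a'\in N(a)\).
\item The bundle of its main clause from \(s\) to \(t\). A \emph{main route} is a path \(a,r,a',s\) with \(a'\in N(a)\), followed by a path of this bundle. The \emph{height} \(h(v)\) of a vertex on a main route is its nominal distance from \(a\) along the route. Thus \(h(s)=4k_1+3\) and \(h(t)=D\). The vertex \(s\) and the inner vertices of the bundle are the \(m\) \emph{targets} of the block.
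\item For each target \(v\), the bundle of a separate guard clause from \(a\) to \(v\), called the \emph{guard} of \(v\). The last edge of each of its paths has nominal length \(3+h(v)-h(s)\), so each path has nominal length \(h(v)\). Heights extend along these paths.
\end{enumerate}
Heights are defined separately for each block. Every edge on a main route or guard has nominal length equal to the difference of the heights of its ends. A path along these edges is \emph{ascending} if its heights increase. A block is \emph{incident} with the hubs that its routes and guards use.

\begin{claim}\label{clm:girth}
The incidence graph of blocks and hubs has girth greater than \(g\).
\end{claim}

\begin{proof}
Consider a cycle. If all its hubs belong to one component, that component is a system, and the cycle is a cycle of its multigraph. Otherwise, replace each hub by its component, and skip the blocks at which the component does not change. We obtain a closed walk in the lift, of no greater length. Its blocks are distinct, and each lies between two different components. It therefore repeats no edge, and so contains a cycle. In both cases the length exceeds \(g\).
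\end{proof}

\begin{claim}\label{clm:ascend}
Let \(v\) be a target of a block or its vertex \(t\). Every walk in \(\Gamma\) from \(a\) to \(v\) of nominal length at most \(h(v)\) is an ascending path of that block.
\end{claim}

\begin{proof}
Let \(Q\) be the union of the private edges and incident hubs of the block. A nominally shortest \(a,v\)-path has at most \(D\) edges. Suppose it has a nontrivial subpath with both ends in \(Q\) and no edge in \(Q\). The ends lie in hubs. The subpath gives a walk of length at most \(2D\) between these hubs in the incidence graph, avoiding the block. By Claim~\ref{clm:girth}, the two hubs coincide. But the subpath starts with a private edge, of length at least \(3\), while hubs have diameter at most \(2\). This is a contradiction.

So every shortest path lies in \(Q\). It avoids the leaves outside \(\{a\}\cup N(a)\), which have degree one in \(Q\). By the heights, it has length \(h(v)\) and is ascending. In particular, every walk as in the statement is a shortest path.
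\end{proof}

\paragraph*{Distances and weights.}
For \(v\) a target or \(t\), define the \emph{offset} \(o(v)=J(D-h(v))\). The \emph{real length} of an edge of \(\Gamma\) is \(K\) times its nominal length, plus \(o(v)\) if it is the last edge of a path in the guard of \(v\). The offsets will prevent the guard of one target from creating bad cycles for a later one. With \(\operatorname{dist}\) denoting distance in real lengths, set
\[
d(xy)=1+\min\{\operatorname{dist}(x,y),\,K(D+1)\}.
\]
The \emph{demands} of a block are the pairs \(av\) where \(v\) is a target or \(t\). For these set
\[
\delta(av)=Kh(v)+o(v)+J,
\]
and on all other pairs set \(\delta=d\). Note that \(o(v)+J\le K\).

Star centers have weight \(1\), and leaves have weight \(b^2\). Targets and the vertices \(t\) have weight \(2b\). The ends of variable edges have weight \(2b\) in copies of \(\Phi_0\), and weight \(2b^2\) in copies of \(\Phi_1\).

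Finally, define the following sets, taking the union over all blocks.
\begin{itemize}
\item \(L_0\) contains the nonconsecutive pairs on the part \(a',s,\dots,t\) of each main route.
\item \(L_1\) contains the pairs \(aa'\) with \(a'\in N(a)\), and the nonconsecutive pairs on each guard path, except for the demand joining its ends.
\item \(T\) contains the demands \(av\) with \(v\) a target.
\item \(Y\) contains the pairs \(rv\) with \(v\) a target or \(t\).
\end{itemize}

We check that this is a module. Condition (i) holds because \(d-1\) is a metric. Claim~\ref{clm:ascend} gives \(d(av)=Kh(v)+1\) for every demand, and \(d_{\min}>K\), so (ii) holds. Every pair in \(L_1\) joins two leaves or contains an inner vertex of a guard, and no pair in \(L_0\) does, so these sets are disjoint. By Claim~\ref{clm:girth}, two vertices that are not in a common hub are used together by at most one block. It follows from the construction within a block that no pair of \(L\) is a demand or an edge of \(\Gamma\), and that no demand is an edge of \(\Gamma\). In particular, (iii) holds. All distances and weights are bounded by a constant \(W\).

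The next lemma describes what remains to be done in each state. It holds whether or not \(\varphi\) is satisfiable.

\begin{lemma}\label{lem:states}
Let \(C\) be a bad cycle of the module.
\begin{enumerate}[(a)]
\item If \(C\) avoids \(L_0\cup T\cup Y\), then it contains all variable edges of a term of a main clause.
\item If \(C\) avoids \(L_1\cup Y\), then it contains all variable edges of a term of a guard clause, or both star edges \(ra,ra'\) for an edge \(aa'\) of a copy of \(F\).
\end{enumerate}
\end{lemma}

\begin{proof}
Since \(d\le\delta\) is a metric, the heavy pair is a demand \(av\). Let \(a=x_0,x_1,\dots,x_j=v\) be the light path, where \(j\ge2\). Its length is less than \(\delta(av)\le K(h(v)+1)\), so none of its pairs is affected by the truncation. Replacing each pair by a shortest path gives a walk in \(\Gamma\) of real length less than \(\delta(av)\), and hence of nominal length at most \(h(v)\). By Claim~\ref{clm:ascend} it is an ascending path \(P\), and the \(x_i\) lie on \(P\) in order.

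If a target \(u\ne v\) lies on \(P\), then \(o(u)\ge o(v)+J\). Consequently \(P\) does not use the guard of \(u\), since its real length would then be \(Kh(v)+o(u)\ge\delta(av)\). Also \(x_1\ne u\), since the light path would then have length at least \(\delta(au)+K(h(v)-h(u))\ge\delta(av)\). Two cases remain: \(P\) is a path of the guard of \(v\), or \(P\) is an initial part \(a,r,a',s,\dots\) of a main route and \(x_1\in\{r,a'\}\).

In (a), avoiding \(T\) forces \(v=t\), so \(P\) is a main route. If \(x_1=r\), avoiding \(Y\) forces \(x_2=a'\). In either case the light path visits \(a'\). Since it avoids \(L_0\), it follows \(P\) edge by edge from there.

In (b), if \(P\) is a guard path, then avoiding \(L_1\) forces the light path to follow \(P\) edge by edge. Otherwise \(aa'\in L_1\) forces \(x_1=r\), and avoiding \(Y\) forces \(x_2=a'\).
\end{proof}

We can now compare the two cases.

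\begin{proof}[Proof of Proposition~\ref{prop:mod}]
Let
\[
\Theta=w(L)+M\bigl(2mb^3+(\tfrac23+\tfrac3{10}\xi)b^2\bigr).
\]
Every block uses a bounded number of vertices, of bounded weight, so \(\Theta=\mathcal O(M)\).

Suppose that \(\varphi\) is satisfiable. In every copy of a system take the blocking set of Lemma~\ref{lem:sys}(a), and in every copy of \(F\) take a minimum vertex cover. Let \(X_0\) consist of \(T\), \(Y\) and the chosen variable edges in the copies of \(\Phi_0\). Let \(X_1\) consist of \(Y\), the chosen variable edges in the copies of \(\Phi_1\), and the star edges at the chosen leaves. By Lemma~\ref{lem:states}, both \(L_0\cup X_0\) and \(L_1\cup X_1\) are feasible. Moreover,
\begin{equation}\label{eq:cost}
w(X_0)+w(X_1)\le M\bigl(2mb^3+\tfrac23b^2+4b(m+1)+4\beta_0b^2+4\beta_1mb^4\bigr).
\end{equation}
The five terms account for \(T\), the star edges, the two occurrences of \(Y\), and the two kinds of variable edges. Each of the last three is at most \(\xi b^2/10\). Hence \(\spl(\mathcal M)\le\Theta\).

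Suppose now that \(\varphi\) is unsatisfiable and that \(L\cup X\) is feasible. A guard path or main route has at most \(D<J\) edges, and on each edge \(\delta\) exceeds the real length by at most \(1\). So each such path forms a bad cycle with the demand joining its ends. These cycles avoid \(L\), and \(X\) must meet all of them. We count two disjoint parts of \(X\).

First consider the \(mM\) guards. For each of them, \(X\) contains its demand, or \(X\) contains one of its private edges, or the variable edges in \(X\) block its clause. In the first two cases, a pair belonging only to this guard costs at least \(2b^3\). If \(X\) has \(q\) variable edges in copies of \(\Phi_1\), the third case occurs at most \(2q+\beta_1mM\) times, by Lemma~\ref{lem:sys}(b). Each of these \(q\) edges costs \(4b^4\ge2\cdot2b^3\). This part of \(X\) therefore costs at least
\[
2b^3(1-\beta_1)mM.
\]

Next, call a block \emph{settled} if \(X\) contains \(at\), contains a private edge of one of its main routes, or blocks its main clause. Let \(M'\) be the number of settled blocks. The demands \(at\), the private edges of main routes, and the variable edges in copies of \(\Phi_0\) each cost at least \(2b^2\). As above, those in \(X\) cost at least \(b^2(M'-\beta_0M)\).

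In an unsettled block, \(X\) contains \(ra\) or \(ra'\) for every \(a'\in N(a)\). Hence the leaves \(a\) of the settled blocks, together with the leaves whose star edges are in \(X\), form a vertex cover of every copy of \(F\). So \(X\) contains at least \((\frac23+\xi)M-M'\) star edges, each of cost \(b^2\). Adding up,
\[
w(X)\ge M\bigl(2mb^3-2\beta_1mb^3+(\tfrac23+\xi-\beta_0)b^2\bigr)\ge M\bigl(2mb^3+(\tfrac23+\tfrac9{10}\xi)b^2\bigr).
\]
Thus \(\jnt(\mathcal M)\ge\Theta+\frac35\xi b^2M\). Since \(\Theta=\mathcal O(M)\), this is at least \((1+\gamma)\Theta\) for a constant \(\gamma>0\).
\end{proof}

\section{Approximation Lower Bound}\label{sec:lb}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take \(\gamma,W\) from Proposition~\ref{prop:mod}, and put \(c=\gamma\) and \(W_0=2W+1\). Choose a rational \(\varepsilon\in(0,1/8)\) with
\[
(1+\gamma)\,\frac{1-2\varepsilon}{\frac12+2\varepsilon}>2+c.
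\]
Using the assumed algorithm, we first distinguish \(n\)-vertex graphs \(H\) with \(\tau(H)\le(\frac12+\varepsilon)n\), the YES case, from those with \(\tau(H)\ge(1-\varepsilon)n\), the NO case.

Compute a maximal matching. The unmatched vertices are independent, so if there are more than \(\varepsilon n\) of them we answer YES. Otherwise delete them. The remaining graph \(H'\) has \(n'\) vertices and a perfect matching. It satisfies \(\tau(H')\le(\frac12+2\varepsilon)n'\) in the YES case and \(\tau(H')\ge(1-2\varepsilon)n'\) in the NO case.

By the Cook--Levin theorem, construct a formula \(\varphi\) that is satisfiable exactly when \(\tau(H')\le(\frac12+2\varepsilon)n'\). Apply Proposition~\ref{prop:mod} to \(\varphi\), compose the module with \(H'\) by Lemma~\ref{lem:comp}, and remove the weights by Lemma~\ref{lem:weights}. This takes polynomial time and gives an instance with distances in \(\{1,\dots,W_0\}\). In the YES and NO cases, respectively,
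\[
\OPT\le(\tfrac12+2\varepsilon)\lambda n'\Theta
\qquad\text{and}\qquad
\OPT\ge(1-2\varepsilon)(1+\gamma)\lambda n'\Theta.
\]
An estimate within a factor \(2+c\) separates these cases.

Now let \(G\) be any graph. The Nemhauser--Trotter theorem \cite{NT} gives, in polynomial time, an integer \(q\ge0\) and an \(n\)-vertex graph \(H\) with \(\tau(G)=q+\tau(H)\) and \(\tau(H)\ge n/2\). Run the procedure above on \(H\). If it answers YES, then \(n/2\le\tau(H)\le(1-\varepsilon)n\). If it answers NO, then \((\frac12+\varepsilon)n\le\tau(H)\le n\). Either interval determines \(\tau(G)\) within a factor \(2-\varepsilon\).
\end{proof}

\section{Integrality Gap}\label{sec:gap}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Let \(\mathcal M\) be the module of an unsatisfiable formula. Define two vectors on its pairs, with all unspecified entries zero.
\begin{itemize}
\item \(x^0\) is \(1\) on \(L_0\cup T\cup Y\), and \(1/k_0\) on the variable edges of the copies of \(\Phi_0\).
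\item \(x^1\) is \(1\) on \(L_1\cup Y\), is \(1/k_1\) on the variable edges of the copies of \(\Phi_1\), and is \(1/2\) on the star edges.
\end{itemize}
Both are fractional covers, by Lemma~\ref{lem:states}. By Lemma~\ref{lem:sys}(c), their total cost outside \(L\) is at most the right-hand side of \eqref{eq:cost}. Thus \(x=(x^0+x^1)/2\) is a fractional cover of cost at most \(\Theta/2\), and it equals \(1/2\) on \(L\).

Compose \(\mathcal M\) with \(H=K_n\) for an even \(n\), and use \(x\) in each of the \(\lambda n\) copies. Every link triangle receives total value \(1\). By Claim~\ref{clm:glue}, this is a fractional cover of cost at most \(\lambda n\Theta/2\). On the other hand, Lemma~\ref{lem:comp} gives \(\OPT\ge\lambda(n-1)(1+\gamma)\Theta\). For large \(n\) the ratio exceeds \(2+\gamma\), and Lemma~\ref{lem:weights} removes the weights.
\end{proof}

\section{Concluding Remarks}

Our results separate \MVD{} from \VC{}, but they do not determine its approximation threshold. The constant \(c\) is small because the pairs of \(L\), on which the gap is only \(2\), account for nearly all of the cost. A substantially larger lower bound by this method would require modules with far fewer chords.

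Two further questions arise from the construction. First, the ratio \(2\) is achievable for distances in \(\{1,2,3\}\), and it would be interesting to know the smallest range of distances for which it is not. Second, our repairs use both increases and decreases, since state \(0\) lowers the demands in \(T\). We do not know whether increase-only metric repair admits a \(2\)-approximation.

\end{document}
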